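# A short proof of the Gordon Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that a connected sum of two Heegaard splittings is stabilized if and only if one of the summands is stabilized. A stabilizing pair of disks determines a graph on the summing sphere, and we compare the greedy spanning trees of this graph for different orderings of its edges.

## 1. Introduction

A Heegaard splitting is *stabilized* if there are properly embedded disks, one on each side of the splitting surface, whose boundaries cross in exactly one point. Gordon conjectured the following [K, Problem 3.91].

**Theorem.** *The connected sum of two Heegaard splittings is stabilized if and only if one of the two summands is stabilized.*

### Previous proofs

The theorem is due independently to Bachman [B] and Qiu [Q].

Bachman's proof uses critical surfaces and sequences of generalized Heegaard splittings. It also gives a unique decomposition theorem, which we do not address. Johnson [J] recast that proof in terms of axiomatic thin position. A related uniqueness theorem for reducing spheres was proved by Freedman and Scharlemann [FS] using a two-parameter sweepout argument.

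The simplest earlier proof that we know is Qiu and Scharlemann's version [QS] of Qiu's argument. It cuts the stabilizing disks along the summing sphere and then repeatedly modifies the pieces, together with two subsurfaces containing their intersections. The process is controlled by "overpass arcs" with four properties, two auxiliary abstract surfaces, and two kinds of intersection pairing. Most of the work lies in setting up this structure and showing that it survives each modification.

### What is new

Our contribution is a simpler proof of the full theorem. We construct one planar graph and one family of disks, indexed by its edges, and never modify either. Only the order of the edges changes. The inductive step transposes two adjacent edges and takes a few lines. The only topological tools are general position, an innermost circle argument, and cancellation of a 1-handle with a 2-handle.

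The manifolds may be reducible, non-orientable, or have boundary. In fact we never use that the sides of a splitting are handlebodies or compression bodies.

Several ingredients are borrowed. Cutting the two disks along the sphere, ordering the pieces as rooted trees, and distinguishing cases by the sides on which two pieces lie are ideas from [Q, QS]. Lemma 1 is a form of Waldhausen's lemma on good systems of disks [W, 2.2]. Exchanging or inserting a disk in such a system also goes back to [W]; see [S, §§4–5]. The greedy tree is Kruskal's [Kr]. We prove the statements that we need.

### Conventions

Manifolds are compact and smooth, with corners rounded as necessary. A *region* in a 3-manifold $M$ is a compact 3-dimensional submanifold $Y$ whose frontier is a closed surface in the interior of $M$. We write $Y\simeq Y'$ if two regions are ambient isotopic. Adding to $Y$ a ball that meets it in a single disk of its frontier does not change its isotopy class.

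An *inner disk* for $Y$ is a disk properly embedded in $Y$ with boundary on the frontier. An *outer disk* is an inner disk for $\overline{M\setminus Y}$. An inner disk and an outer disk are *dual* if their boundaries meet transversely in exactly one point. We call $Y$ *stabilized* if it has a dual pair. When $Y$ is one side of a Heegaard splitting, this is the definition above.

For a family $\mathcal P$ of disjoint inner disks, $Y-\mathcal P$ denotes $Y$ with thin neighborhoods of these disks removed. For a family $\mathcal D$ of disjoint outer disks, $Y+\mathcal D$ denotes $Y$ with thin neighborhoods of these disks added. If $P$ and $D$ are dual, then

$$Y-P\;\simeq\;Y+D. \tag{1}$$

Indeed, $Y+D$ is obtained from $Y-P$ by adding a 1-handle and a 2-handle that runs over it once. Together they form a ball attached along a disk.

## 2. Two lemmas

A sequence $(P_1,D_1),\dots,(P_k,D_k)$ of dual pairs for $Y$ is *triangular* if the inner disks $P_i$ are pairwise disjoint, the outer disks $D_i$ are pairwise disjoint, and

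$$D_i\cap P_h=\emptyset\qquad\text{whenever } h<i.$$

**Lemma 1.** *For a triangular sequence:*

*(a) $Y-\{P_1,\dots,P_k\}\simeq Y+\{D_1,\dots,D_k\}$.*

*(b) For each $i$, the region $Y-\{P_h: h\ne i\}$ is stabilized.*

*Proof.* Put
$$Z_i=Y-\{P_1,\dots,P_{i-1}\}+\{D_{i+1},\dots,D_k\}.$$
The disks in this formula are disjoint from each other and from $P_i\cup D_i$. Hence $(P_i,D_i)$ is a dual pair for $Z_i$, and (1) gives $Z_i+D_i\simeq Z_i-P_i$. Since $Z_i-P_i=Z_{i+1}+D_{i+1}$ for $i<k$, we obtain $Z_1+D_1\simeq Z_k-P_k$. This is (a).

Now apply (a) to the region $Y-\{P_1,\dots,P_{i-1}\}$ and the pairs of index greater than $i$. It gives $Y-\{P_h:h\neq i\}\simeq Z_i$, and $Z_i$ is stabilized. ∎

A *graph* in a 2-sphere will have disjoint disks as its vertices. Its edges are disjoint arcs properly embedded in the complement of the interiors of the vertices. Loops and multiple edges are allowed.

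Suppose the graph is connected and its edges are totally ordered. Select an edge if and only if its end vertices are not joined by a (possibly empty) path of earlier edges. By induction, the selected edges in any initial segment of the order form a forest that connects the same pairs of vertices as that segment. So the selected edges form a spanning tree, the *greedy tree*.

**Lemma 2.** *Let $T$ be the greedy tree. There are disjoint simple closed curves $d_t$, one for each edge $t\in T$, with the following property. The curve $d_t$ crosses exactly once each edge joining the two components of $T-t$, and misses all other edges and all vertices. In particular, $d_t$ crosses $t$ once and misses every edge earlier than $t$.*

*Proof.* The vertices, together with thin bands along the edges of $T$, form a disk $R$. The edges outside $T$ are disjoint proper arcs in the complementary disk $\Delta$. Identify $\Delta$ with a round disk in which these arcs are straight chords.

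For each $t\in T$, take an arc across the band of $t$, and close it up with a straight chord of $\Delta$ to form $d_t$. The arcs across the bands are disjoint in the disk $R$, so their pairs of endpoints do not interleave on $\partial R=\partial\Delta$. Hence the curves $d_t$ are disjoint.

The curve $d_t$ crosses $T$ just once, so it separates the two components of $T-t$. It crosses each edge at most once. It therefore crosses exactly the edges that join these two components. Finally, the ends of an edge earlier than $t$ are joined by edges of $T$ earlier than $t$, so they lie in the same component of $T-t$. ∎

## 3. Proof of the theorem

Let $H_\pm\subset M_\pm$ be one side of each of the two splittings. Choose balls $B_\pm$ in the interiors of $M_\pm$ that meet the splitting surfaces in equatorial disks, and put $N_\pm=\overline{M_\pm\setminus B_\pm}$. The connected sum is
$$M=N_+\cup_S N_-,\qquad H=(H_+\cap N_+)\cup(H_-\cap N_-),$$
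where the gluing along the sphere $S=\partial B_+=\partial B_-$ matches the two disks $H_\pm\cap S$. The frontier $\Sigma$ of $H$ meets $S$ in one circle. Since $H_\pm\cap B_\pm$ is a ball attached to $H\cap N_\pm$ along a disk,
$$H\cap N_\pm\simeq H_\pm\quad\text{in } M_\pm .$$

If a summand has a dual pair, we may shrink its ball to miss that pair, so the sum is stabilized.

For the converse, let $W$ be an inner disk and $V$ an outer disk for $H$, crossing at the single point $x$. **Assume, for a contradiction, that neither $H_+$ nor $H_-$ is stabilized.**

Make $V$ and $W$ transverse to $S$, with $x\notin S$. If $W\cap S$ contains a circle, choose one that is innermost in the disk $S\cap H$. Replace the subdisk that it bounds in $W$ by the subdisk that it bounds in $S\cap H$, and push off $S$. This leaves $\partial W$ unchanged. Repeating this, and treating $V$ in the same way, we may assume that $V\cap S$ and $W\cap S$ consist of arcs.

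### Step 1. A graph on $S$

Let $v_0$ be an arc in $V$ that cuts off a small half-disk neighborhood $V_0$ of $x$, disjoint from $S$. Put $U=\overline{V\setminus V_0}$. Then $U$ misses $W$.

Number the arcs $v_1,\dots,v_m$ of $V\cap S$ *away from* $x$: an arc that separates $v_i$ from $x$ in $V$ has index less than $i$. Number the arcs $w_1,\dots,w_n$ of $W\cap S$ *towards* $x$: an arc that separates $w_j$ from $x$ in $W$ has index greater than $j$.

Let $I=[-1,1]$. Thicken $U=U\times\{0\}$ to a product $U\times I\subset\overline{M\setminus H}$ that misses $W$, meets $\Sigma$ in $(U\cap\Sigma)\times I$, and meets $S$ in the bands $v_i\times I$, $1\le i\le m$. Put
$$X=H\cup(U\times I),\qquad X_\pm=X\cap N_\pm,\qquad Q=X\cap S .$$
We regard $X_\pm$ as a region in $M_\pm$. It meets the ball $B_\pm$ exactly in $Q$, which is part of its frontier.

The surface $Q$ is the disk $H\cap S$ with the $m$ bands attached. Its complement in $S$ consists of $m+1$ disks, which are the vertices of our graph. The edges are the arcs $w_1,\dots,w_n$, together with one arc
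$$e_i=\{p_i\}\times I,\qquad p_i\in\operatorname{int}v_i,$$
across each band. The edges $e_1,\dots,e_m$ form a spanning tree $T_0$, the tree dual to the arcs $v_i$ in the disk $\overline{S\setminus H}$.

### Step 2. A disk for each edge

We assign to each edge $g$ an inner disk $P_g$ for $X_+$ or for $X_-$. Accordingly we say that $g$ has *sign* $+$ or $-$.

*The edges $w_j$.* The arcs $w_j$ cut $W$ into disks. Let $W_0$ be the one containing $x$. Let $P_{w_j}$ be the one adjacent to $w_j$ on the side away from $x$.

*The edges $e_i$.* The arcs $v_1,\dots,v_m$ cut $U$ into polygons, whose sides alternate between arcs on $\Sigma$ and arcs among $v_0,\dots,v_m$. Consider one polygon, and let $v_k$ be its side of least index, that is, the side facing $x$. For each of its other sides $v_i$, draw an arc $\gamma_i$ across the polygon from $p_i$ to the interior of $v_k$, keeping these arcs disjoint. They cut the polygon into disks, *each containing exactly one of its sides on $\Sigma$*. Doing this in every polygon defines $\gamma_i$ exactly once for each $i\geq1$. Put
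$$P_{e_i}=\gamma_i\times I .$$

Pieces of $U$ or of $W$ that share an arc lie on opposite sides of $S$. So among the disks $P_g$ and $W_0$, those on the same side of $S$ are pairwise disjoint. By the choice of numbering, we also have:

> **(∗)** $P_{w_j}\cap S$ consists of $w_j$ and possibly some edges $w_k$ with $k<j$. Likewise, $P_{e_i}\cap S$ consists of $e_i$ and at most one other arc, which lies in a band $v_k\times I$ with $1\le k<i$.

For a set $T$ of edges and a sign $\epsilon$, let $T_\epsilon$ be the set of edges of $T$ with sign $\epsilon$, and put
$$X_\epsilon[T]=X_\epsilon-\{P_t:t\in T_\epsilon\}.$$
Call a spanning tree $T$ *good* if $X_+[T]\simeq H_+$ and $X_-[T]\simeq H_-$.

**The tree $T_0$ is good.** Indeed, by the choice of the arcs $\gamma_i$, the region $X_\pm[T_0]$ is $H\cap N_\pm$ together with disjoint balls, each attached along one disk.

### Step 3. A triangular sequence for each ordering

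A *shuffle* is a total order of the edges in which $e_1<\dots<e_m$ and $w_1<\dots<w_n$.

Fix a shuffle, with greedy tree $T$, and take the curves $d_t\subset Q$ given by Lemma 2. The band $v_i\times I$ is a regular neighborhood of $e_i$ in $Q$ and meets no other edge. So we may assume that a curve which misses $e_i$ misses this whole band.

Fix a sign $\epsilon$. The curves $d_t$, $t\in T_\epsilon$, bound disjoint properly embedded disks $D_t$ in the ball $B_\epsilon$. These are outer disks for $X_\epsilon$. Lemma 2 and (∗) show that

$$D_t \text{ is dual to } P_t,\qquad D_t\cap P_g=\emptyset\ \text{ for every edge } g<t \text{ of sign }\epsilon. \tag{2}$$

In particular, the pairs $(P_t,D_t)$, $t\in T_\epsilon$, listed in order, form a triangular sequence for $X_\epsilon$.

### Step 4. The greedy tree of every shuffle is good

The shuffle $e_1,\dots,e_m,w_1,\dots,w_n$ has greedy tree $T_0$, which is good. Every shuffle is obtained from this one by a sequence of transpositions of adjacent edges
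$$\dots,e,w,\dots\quad\longrightarrow\quad\dots,w,e,\dots$$
where $e=e_i$ and $w=w_j$ for some $i,j$. Let $T$ and $T'$ be the greedy trees before and after such a transposition, and suppose that $T$ is good. We show that $T'$ is good.

Whether an edge is selected depends only on the set of edges before it. So the transposition can only remove $e$ from the tree or add $w$ to it. Both trees have $m$ edges. Hence either $T'=T$, and we are done, or
$$T'=T-e+w,\qquad e\in T,\quad w\notin T.$$

Let $\epsilon$ be the sign of $w$. Take the triangular sequence $(P_t,D_t)$, $t\in T'_\epsilon$, that Step 3 gives for the *new* shuffle.

If $e$ has the opposite sign, then $T_\epsilon=T'_\epsilon-w$. By Lemma 1(b), the region $X_\epsilon[T]\simeq H_\epsilon$ is stabilized, contrary to our assumption.

So $e$ also has sign $\epsilon$. We claim that the sequence remains triangular when $P_w$ is replaced by $P_e$. There are two things to check.

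- *$D_w$ is dual to $P_e$.* Since $T=T'-w+e$ is a tree, $e$ joins the two components of $T'-w$. So $d_w$ crosses $e$ once. By (∗), any other arc of $P_e\cap S$ lies in the band of an edge $e_k$ with $k<i$. That edge precedes $w$, so $d_w$ misses its band.
- *$D_t$ misses $P_e$ for every $t\in T'_\epsilon$ later than $w$.* The edge $e$ immediately follows $w$ and is not in $T'$. Hence $e<t$, and (2) applies.

Applying Lemma 1(a) to both sequences gives
$$X_\epsilon[T']\;\simeq\;X_\epsilon+\{D_t:t\in T'_\epsilon\}\;\simeq\;X_\epsilon[T].$$
The trees $T$ and $T'$ have the same edges of the other sign. Hence $T'$ is good.

### Step 5. The contradiction

Let $T$ be the greedy tree of the shuffle $w_1,\dots,w_n,e_1,\dots,e_m$, and let $\epsilon$ be the sign for which $x\in N_\epsilon$. The half-disk $V_0$ meets $X$ exactly in $\partial V_0$, so it is an outer disk for $X_\epsilon$. It is dual to the inner disk $W_0$.

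Take the triangular sequence $(P_t,D_t)$, $t\in T_\epsilon$, from Step 3. Insert the pair $(W_0,V_0)$ after all the pairs indexed by edges $w_j$ and before all those indexed by edges $e_i$. The longer sequence is still triangular:

- $W_0$ misses the other inner disks, by Step 2.
- $V_0$ misses the other outer disks, because they lie in $B_\epsilon$.
- $V_0$ misses every $P_{w_j}$, because $V\cap W=\{x\}$.
- If $e_i\in T_\epsilon$, then $d_{e_i}$ misses all the earlier edges $w_1,\dots,w_n$. These contain $W_0\cap S$, so $D_{e_i}$ misses $W_0$.

Lemma 1(b), applied to the inserted pair, shows that $X_\epsilon[T]$ is stabilized. By Step 4, $X_\epsilon[T]\simeq H_\epsilon$. This contradicts our assumption and proves the theorem. ∎
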